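\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pb}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

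\begin{document}

\title[Holomorphic maps from $\C^2$ to hypersurfaces in $\bP^4$]{Holomorphic maps from $\C^2$ to hypersurfaces in $\bP^4$: the codimension of the exceptional locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification (2020)}: Primary: 14J70, 32Q45}
\keywords{Holomorphic mappings; jet differentials; slanted vector fields; monoid surfaces; Green--Griffiths conjecture.}

\begin{abstract}
Pacienza and Rousseau proved that a very general hypersurface of degree $d\geq 93$ in $\bP^4$ receives no maximal rank holomorphic map from $\C^2$. We determine, for large $d$, how general the hypersurface has to be. The Zariski closure of the set of smooth hypersurfaces receiving such a map has codimension exactly $\binom{d+1}{3}-7$. It has a single component of this codimension, which comes from hyperplane sections with a point of multiplicity $d-1$. We also prove non-existence on a Zariski open set for every $d\geq 30$, and we find the leading term of the codimension for maps from $\C^{n-2}$ to hypersurfaces in $\bP^n$.
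\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with holomorphic maps $f:\C^p\to X$ to a complex projective manifold which have \emph{maximal rank}, that is, whose differential is injective at some point. When $X$ is of general type they are expected to be very special.

\begin{conjecture}[Green--Griffiths]
A holomorphic map from $\C^p$ to a projective manifold of general type never has Zariski dense image.
\end{conjecture}

For maximal rank maps with $p=\dim X$ this is a theorem of Kobayashi and Ochiai \cite{KO}, valid also for meromorphic maps. A proof for surfaces has recently been given by Guo, Hou and Xie \cite{GHX2}. In higher dimension much of the work deals with generic hypersurfaces of large degree, see \cite{Siu,DMR,Br,BK} for entire curves and \cite{Et} for arbitrary $p$. In $\bP^4$, Rousseau \cite{Ro} and Diverio--Trapani \cite{DT} excluded entire curves from a very general hypersurface of degree $d\geq593$. Pacienza and Rousseau \cite{PR} excluded maximal rank maps from $\C^2$ as soon as $d\geq 93$.

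Some genericity is needed in the latter theorem, since in every degree there are smooth hypersurfaces of $\bP^4$ containing a rational surface. The theorem places the exceptions in a countable union of proper subvarieties, and leaves open how many there are and what they look like. The model for a complete answer is the theorem of Green \cite{Gr} and Voisin \cite{V1}, which identifies the largest component of the Noether--Lefschetz locus. For entire curves, the closest result is that of Guo, Hou and Xie \cite{GHX1}. For large $n$ and $d\geq 2n-2$, and also for $n\geq 8$ and large $d$, they show that the non-hyperbolic hypersurfaces of $\bP^n$ have the same Hausdorff dimension as those containing a line. As they point out, such metric statements do not control the Zariski closure of the exceptional set.

Our goal is to control this Zariski closure. Let $V_d$ be the space of forms of degree $d$ in $y_0,\dots,y_n$, and let $U_d\subset V_d$ be the open set of those $F$ for which the hypersurface $X_F\subset\bP^n$ is smooth. The codimension of a subset of $U_d$ will always be that of its Zariski closure. Our general result is the following.

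\begin{theorem}\label{thm:gen}
For every $n\geq4$ there are constants $\varepsilon,c>0$ with the following property. Let $1\leq e\leq\varepsilon d$. The set of $F\in U_d$ such that $X_F$ receives a maximal rank holomorphic map from $\C^{n-2}$, whose image lies on no hypersurface of degree less than $e$, has codimension at least
$$
\binom{d+n}{n}-\binom{d-e+n}{n}-c\,e\,d^{\,n-2}.
$$
For $e=1$, when there is no condition on the image, the codimension equals $d^{\,n-1}/(n-1)!+O(d^{\,n-2})$.
\end{theorem}

In $\bP^4$ we obtain the exact answer. Recall that an irreducible surface of degree $d$ in $\bP^3$ is a \emph{monoid} if it has a point of multiplicity $d-1$.

\begin{theorem}\label{thm:main}
Let $n=4$. Let $\cN_d$ be the set of $F\in U_d$ such that there is a maximal rank holomorphic map $\C^2\to X_F$, and let $\cM_d$ be the set of $F\in U_d$ such that some hyperplane section of $X_F$ is a monoid.
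\begin{enumerate}
\item[(i)] For every $d\geq30$, the set $\cN_d$ is not Zariski dense in $U_d$.
\item[(ii)] For all sufficiently large $d$,
$$
\codim\cN_d=\binom{d+1}{3}-7 .
$$
More precisely, $\cM_d$ is irreducible of this codimension, and there is a Zariski closed set $\cR_d\subset U_d$ such that
$$
\cM_d\subset\cN_d\subset\cM_d\cup\cR_d,\qquad \codim\cR_d\geq\binom{d+1}{3}+\frac{d^2}{5}.
$$
\end{enumerate}
\end{theorem}

Part (i) contains the theorem of Pacienza and Rousseau. Part (ii) is the main result: it gives the optimal codimension in the genericity hypothesis. Outside $\cR_d$, a smooth hypersurface receives a maximal rank map from $\C^2$ if and only if it has a monoid hyperplane section.

Like \cite{PR}, we use Siu's method of slanted vector fields \cite{Siu}, which originates in the work of Clemens, Ein and Voisin \cite{Cl,Ein,V2} and was made effective by P\u aun \cite{Pa}. There are two new ingredients. The first is a construction of vector fields with small pole order which are tangent to an \emph{arbitrary} family of hypersurfaces, whose codimension may be a positive fraction of $\dim V_d$ (Proposition \ref{prop:fields}). It rests on an elementary study of syzygies, and it reduces the problem to divisors of controlled degree. The second is the fact that, in large degree, monoids form the largest family of normal surfaces of $\bP^3$ which are not of general type (Proposition \ref{prop:monoid}).

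We do not reach the expected range $d\geq 6$ in (i). The degree from which our proof of (ii) applies is very large and we have not computed it, although the transcendental step is explicit (Corollary \ref{cor:explicit}). This leaves the following question.

\begin{pb}
Find the least $d_0$ such that $\codim\cN_d=\binom{d+1}{3}-7$ for all $d\geq d_0$.
\end{pb}

The paper is organized as follows. In \S\ref{S:jets} we set up jets and the vanishing theorem in the form we need. The vector fields and the resulting degeneracy theorem are in \S\ref{S:deg}. In \S\ref{S:first} we bound the families of divisors which are not of general type and deduce Theorem \ref{thm:gen}. Theorem \ref{thm:main} is proved in \S\ref{S:P4}.

\section{Jets of holomorphic maps and jet differentials}\label{S:jets}

Throughout the paper $n\geq4$ and $p=n-2$. A singular variety is of general type if its desingularizations are. We write $F_i=\partial F/\partial y_i$.

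\subsection{Jets of the affine cone}
Fix an order $k\geq1$ and set
$$
A=\C[z_1,\dots,z_p]/(z_1,\dots,z_p)^{k+1},\qquad M=\dim A=\binom{k+p}{p}.
$$
Let $\fm$ be the maximal ideal of $A$. For $F\in U_d$, the $k$-jets of maps from $(\C^p,0)$ to the punctured cone over $X_F$ form the smooth variety
$$
J_F=\{x\in A^{n+1}:\ x(0)\neq0,\ F(x)=0\}.
$$
A jet is \emph{regular} if it induces an immersion into $X_F$. The group $A^\times$ acts on $J_F$ by multiplication. A function $R$ has \emph{degree} $r$ if $R(\lambda x)=\lambda^rR(x)$ for $\lambda\in\C^*$.

Let $f:\C^p\to X_F$ have maximal rank. Replacing $f$ by $f(e^{z_1},\dots,e^{z_p})$ changes neither this property nor the Zariski closure of the image. So we always assume that $f$ is not rational. Its characteristic function then satisfies $\log r=o(T_f(r))$. Choose a lift $\hat f=(f_0,\dots,f_n):\C^p\to\C^{n+1}\setminus\{0\}$. After a general linear change of coordinates, no $f_i$ vanishes identically and $[f_0:\dots:f_p]$ has maximal rank. We denote by $Z_f\subset J_F$ the Zariski closure of
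$$
\{u\cdot j_k\hat f(z):\ u\in A^\times,\ z\in\C^p\}.
$$
It is irreducible and stable under $A^\times$, and its general point is a regular jet.

\subsection{A vanishing theorem}
The following is a variant of the fundamental vanishing theorem for jet differentials, proved in the usual way.

\begin{lemma}\label{lem:van}
Every regular function of negative degree on $Z_f$ is zero.
\end{lemma}

\begin{proof}
Suppose that $R\neq0$ has degree $-\tau<0$. On the affine open set $x_i(0)\neq0$ it is a polynomial in the coefficients of $x$ and in $x_i(0)^{-1}$. Hence $R(e^v j_k\hat f(z))$ is a non-zero polynomial in $v\in\fm$, with entire coefficients. Let $\sigma\not\equiv0$ be the coefficient of a monomial of top degree in $v$.

Where $f_i(z)\neq0$ we have $j_k\hat f(z)=f_i(z)e^{v_i}j_k(\hat f/f_i)(z)$ for some $v_i\in\fm$. A translation of $v$ does not affect the terms of top degree. So $f_i^\tau\sigma$ is a coefficient of $R(e^vj_k(\hat f/f_i))$, hence a polynomial in the functions $g_{ji}=f_j/f_i$ and their derivatives. Choosing at each point an index $i$ with $|f_i|$ maximal, we obtain
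$$
\tau\log\max_i|f_i|+\log|\sigma|\leq \mathrm{const}\cdot\Big(1+\sum_{i,j}\sum_{|\alpha|\leq k}\log^+\Big|\frac{\partial^\alpha g_{ji}}{g_{ji}}\Big|\Big).
$$
Take the mean on the sphere of radius $r\geq1$. The mean of $\log|\sigma|$ is bounded from below. By Vitter's lemma on the logarithmic derivative \cite{Vi}, applied inductively, the mean of the right hand side is $O(\log T_f(r)+\log r)$ for $r$ outside a set of finite measure. Thus $\tau T_f(r)=o(T_f(r))$ for these $r$, which is absurd.
\end{proof}

\subsection{Jet differentials in families}
A jet differential of order $k$ at a point of $X_F$ is a polynomial function on the space of $k$-jets of maps from $(\C^p,0)$ to $X_F$ with that origin. A global jet differential with values in $\cO(-\tau)$ induces a regular function of degree $-\tau$ on $J_F$.

\begin{definition}\label{def:system}
A \emph{system of order $k$ and slope $\rho$} in degree $d$ is a vector bundle $\cE$ of relative jet differentials of order $k$ on the universal hypersurface over $U_d$, together with positive integers $m,\tau$ with $\tau/m=\rho$, such that:
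\begin{enumerate}
\item[(a)] a non-zero element of a fiber of $\cE$ has multiplicity at most $m$ at every regular jet;
\item[(b)] $H^0(X_F,\cE(-\tau))\neq0$ for every $F\in U_d$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:DMR}
Diverio, Merker and Rousseau \cite{DMR} proved that there is a rational $\delta=\delta(n)>0$ such that, for every smooth $X\subset\bP^n$ of large enough degree,
$$
H^0(X,E_{n-1,m}T_X^*\otimes K_X^{-\delta m})\neq0
$$
for $m$ large and divisible. Here $E_{n-1,m}T_X^*$ is Demailly's bundle of invariant differentials of order $n-1$ and weight $m$ on jets of curves. By countability one $m$ works for a Zariski dense set of $F$, hence for all $F\in U_d$ by semicontinuity. These differentials act on maps from $\C^p$ by restriction to the first coordinate axis, and they are polynomials of degree at most $m$. So for large $d$ there is a system of order $n-1$ and slope $\delta(d-n-1)$.
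\end{example}

Given $f:\C^p\to X_F$ and a linear subspace $B\subset V_d$, consider the vector bundle $T_B$ on $Z_f$ with fibers
$$
T_{B,x}=\Big\{(w,v)\in B\oplus A^{n+1}:\ w(x)+\sum_iF_i(x)v_i=0\Big\}.
$$
A \emph{field of degree $r$} is a regular section $(w,v)$ of $T_B$ whose components have degrees $r$ and $r+1$ respectively. The degree plays the role of the pole order. In terms of the action $\lambda\cdot(x,w,v)=(\lambda x,w,\lambda v)$ of $\C^*$ on $T_B$, a field $\theta$ has degree $r$ if $\theta(\lambda x)=\lambda^r\,(\lambda\cdot\theta(x))$. We define in the same way the degree of a section of any $\C^*$-equivariant bundle on $Z_f$. Degrees add under contraction.

\begin{proposition}\label{prop:form}
Assume that there is a system of order $k$ and slope $\rho$ in degree $d$. Then $U_d$ has a finite partition into smooth irreducible locally closed strata with the following property. Let $F$ lie in the stratum $\cB$, let $B\subset T_F\cB$ be a linear subspace, and let $f:\C^p\to X_F$ have maximal rank. Then there is a non-zero section
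$$
Q\in H^0(Z_f,S^\mu T_B^*)
$$
of degree $-\tau'$, for some $\mu\geq0$ and $\tau'>0$ with $\tau'\geq\rho\mu$. In particular, the fields of degree less than $\rho$ do not span $T_B$ at the general point of $Z_f$.
\end{proposition}

\begin{proof}
Let $\tau'(F)\geq\tau$ be the largest integer such that $\cE(-\tau'(F))$ has a non-zero section on $X_F$. This function is upper semicontinuous, hence bounded. Choose the strata so that $\tau'$ and $h^0(X_F,\cE(-\tau'))$ are constant on each of them. Let $P$ be a non-zero section of $\cE(-\tau')$ on $X_F$. By Grauert's theorem it extends over a neighborhood of $F$ in $\cB$.

As observed by Diverio and Trapani \cite{DT}, $P$ cannot vanish on a divisor of $X_F$. Indeed $\Pic X_F=\mathbb Z\cdot\cO(1)$, and dividing by the equation of the divisor would increase $\tau'$. Since $f$ has rank $\dim X_F-1$, the section $P$ does not vanish identically on its image.

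Choose a small smooth locally closed subvariety $\cB'\subset\cB$ through $F$ with tangent space $B$. The $J_G$, $G\in\cB'$, form a smooth variety whose tangent bundle restricts to $T_B$ on $Z_f$. The extension of $P$ is a regular function of degree $-\tau'$ on this variety. Let $\mu$ be its least multiplicity at a point of $Z_f$. Multiplicities do not decrease under restriction to a smooth subvariety, so Definition \ref{def:system}(a) gives $\mu\leq m$. The Taylor terms of order $\mu$ at the points of $Z_f$ define the required section $Q$.

If the fields of degree less than $\rho$ spanned $T_B$ generically, then $Q(\theta_1,\dots,\theta_\mu)\neq0$ for some such fields $\theta_i$. This function has negative degree, contrary to Lemma \ref{lem:van}.
\end{proof}

\section{Algebraic degeneracy of holomorphic maps}\label{S:deg}

The next proposition produces fields tangent to a subspace of $V_d$ of which only the codimension is known.

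\begin{proposition}\label{prop:fields}
Let $B\subset V_d$ be a linear subspace of codimension $\kappa$, and let $t\geq1$ be an integer with
\begin{equation}\label{eq:t}
(n+1)M\kappa<\binom{t+n}{n},\qquad d\geq(2n+1)t+(n+1)k.
\end{equation}
Let $f:\C^p\to X_F$ be a maximal rank map whose image lies on no hypersurface of degree $t$. Then there is a subspace $B'\subset B$ such that the fields of degree less than $t+kM$ span $T_{B'}$ at the general point of $Z_f$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the $M$-dimensional space of forms of degree $k$ in $y_0,\dots,y_p$. The space
$$
B_1=\{G\in V_{d-k}:\ \Pi\cdot G\subset B\}
$$
has codimension at most $M\kappa$ in $V_{d-k}$. We take for $B'$ the span of $\Pi\cdot B_1$.

\smallskip
\emph{Step 1: syzygies give fields.} Let $\Delta(x)$ be the determinant of the evaluation map $\Pi\to A$, $q\mapsto q(x)$. It has degree $kM$. It is not identically zero on $Z_f$, because $[f_0:\dots:f_p]$ has maximal rank. For $\alpha\in A$ and $c\in V_r$, Cramer's rule gives a polynomial map $q_{\alpha,c}:A^{n+1}\to\Pi$, of degree $r+kM-k$, whose value at $x$ is a form which evaluates at $x$ to $\Delta(x)\,\alpha\,c(x)$.

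Consider a polynomial identity
\begin{equation}\label{eq:syz}
\sum_lc_lG_l+\sum_ib_iF_i=0,\qquad G_l\in B_1,\quad c_l\in V_r,\quad b_i\in V_{r-k+1},
\end{equation}
with $r\leq t+k-1$. For every $\alpha\in A$, the formulas
$$
w=\sum_lq_{\alpha,c_l}G_l,\qquad v_i=\Delta(x)\,\alpha\,b_i(x)
$$
define a field in $T_{B'}$ of degree $r+kM-k<t+kM$.

Let $\bK$ be the function field of $Z_f$, and let $\lambda$ be a $\bK$-linear form on $(B'\oplus A^{n+1})\otimes\bK$ which kills all these fields. We have to show that $\lambda$ kills the generic fiber of $T_{B'}$.

Let a polynomial $c$ act on $A^\vee=\Hom_\bK(A\otimes\bK,\bK)$ through multiplication by $c(x)\in A\otimes\bK$. This action is invertible when $c(x(0))\neq0$ in $\bK$. By hypothesis, this is the case for every non-zero form of degree at most $t$. Since evaluation identifies $\Pi\otimes\bK$ with $A\otimes\bK$, we can define a $\C$-linear map $\xi:B_1\to A^\vee$ and elements $\lambda_i\in A^\vee$ by
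$$
\xi(G)(q(x))=\lambda(qG,0),\qquad \sum_i\lambda_i(v_i)=\lambda(0,v).
$$
The assumption on $\lambda$ says that every identity \eqref{eq:syz} implies
\begin{equation}\label{eq:rel}
\sum_lc_l\,\xi(G_l)+\sum_ib_i\lambda_i=0 .
\end{equation}
It suffices to find $\psi\in A^\vee$ such that $\xi(G)=G\psi$ for all $G\in B_1$ and $\lambda_i=F_i\psi$ for all $i$. Indeed, we then have $\lambda(w,v)=\psi\big(w(x)+\sum F_i(x)v_i\big)$.

\smallskip
\emph{Step 2: forms with a factor of degree $t$.} By \eqref{eq:t}, for any two forms $G,G'\in V_{d-k-t}$ there is a non-zero $c\in V_t$ with $cG,cG'\in B_1$. Put
$$
\eta(G)=c^{-1}\xi(cG).
$$
Applying \eqref{eq:rel} to the identity $c'(cG)-c(c'G)=0$, we see that $\eta(G)$ is the same for every non-zero $c\in V_t$ with $cG\in B_1$. As one $c$ can serve for two forms, $\eta$ is linear. For the same reason, \eqref{eq:rel} gives
$$
y_i\,\eta(y_jG)=y_j\,\eta(y_iG)\qquad\text{for all }G\in V_{d-k-t-1}.
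$$
One passes from any monomial to any other of the same degree by changing one variable at a time. Hence $\psi=G^{-1}\eta(G)$ is the same for all monomials $G\in V_{d-k-t}$. By linearity,
\begin{equation}\label{eq:prod}
\xi(cG)=cG\psi\qquad\text{whenever } c\in V_t,\ G\in V_{d-k-t},\ cG\in B_1.
\end{equation}

\smallskip
\emph{Step 3: arbitrary forms.} Let $G$ be either an element of $B_1$ or one of the $F_i$. Its degree is $d-k+\epsilon$, with $\epsilon=0$ or $\epsilon=k-1$ respectively. By \eqref{eq:t}, every monomial of degree $d-k+\epsilon+t$ is divisible by some $y_l^{2t+\epsilon}$. So there are linear maps $G_l:V_t\to V_{d-k-t}$ such that
\begin{equation}\label{eq:dec}
c\,G=\sum_{l=0}^ny_l^{t+\epsilon}\cdot y_l^tG_l(c)\qquad\text{for all }c\in V_t.
\end{equation}
Requiring all the $y_l^tG_l(c)$ to lie in $B_1$ imposes at most $(n+1)M\kappa$ linear conditions, which some $c\neq0$ satisfies. For this $c$, the identity \eqref{eq:dec} is of type \eqref{eq:syz}. From \eqref{eq:rel} and \eqref{eq:prod} we obtain $c\,\xi(G)=cG\psi$ in the first case and $c\lambda_i=cF_i\psi$ in the second. Since $c$ acts invertibly, the proof is complete.
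\end{proof}

\begin{theorem}\label{thm:deg}
Assume that there is a system of order $k$ and slope $\rho$ in degree $d$. Let $t\geq1$ be an integer with $t+kM\leq\rho$ and $d\geq(2n+1)t+(n+1)k$. Then there is a Zariski closed subset of $U_d$ of codimension at least
$$
\frac1{(n+1)M}\binom{t+n}{n}
$$
outside which the image of every maximal rank holomorphic map $\C^{n-2}\to X_F$ lies on a hypersurface of degree $t$.
\end{theorem}

\begin{proof}
Remove the closures of those strata of Proposition \ref{prop:form} whose codimension is at least the stated number. If $F$ lies in another stratum $\cB$, then $B=T_F\cB$ satisfies \eqref{eq:t}. For a map whose image lies on no hypersurface of degree $t$, Propositions \ref{prop:fields} and \ref{prop:form} would contradict each other.
\end{proof}

\section{First consequences: divisors which are not of general type}\label{S:first}

In an algebraic family of integral projective varieties, those which are not of general type form a constructible set. Indeed, the base has a stratification over which the family admits simultaneous resolutions, and being of general type is invariant under smooth projective deformation \cite{Siu2}. The following estimate is in the spirit of \cite{Cl,Ein,Xu}.

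\begin{lemma}\label{lem:ngt}
Let $1\leq e<d$. The integral complete intersections of type $(e,d)$ in $\bP^n$ which are not of general type form a subset of the Hilbert scheme of dimension at most
$$
2(n+1)\,ed\binom{2d+n-3}{n-3}.
$$
\end{lemma}

\begin{proof}
Consider a smooth stratum $\Sigma$ of this subset with a simultaneous resolution. Let $Y$ be a member, and $\nu:\tilde Y\to Y\subset\bP^n$ its resolution. A tangent vector to $\Sigma$ at $Y$ defines a section $v$ of the cokernel of $T_{\tilde Y}\to\nu^*T_{\bP^n}$, which agrees generically with the corresponding section of the normal bundle $N_Y$. Choose two sections $v_1,v_2$ of $T_{\bP^n}(-1)$ which span $N_Y(-1)$ generically. Then $v\mapsto(v\wedge v_1,v\wedge v_2)$ embeds $T_Y\Sigma$ in $H^0(\tilde Y,K_{\tilde Y}(n))^{\oplus2}$.

The space $H^0(\tilde Y,K_{\tilde Y}(n))$ is contained in $H^0(Y,\omega_Y(n))$, where $\omega_Y(n)=\cO_Y(d+e-1)$. Let $\ell$ be a general linear form. We claim that this subspace meets $\ell^{n+1}H^0(Y,\omega_Y(-1))$ only in $0$. If $\ell^{n+1}G$ is in the intersection, then $G$ is a rational section of $K_{\tilde Y}(-1)$ with no poles outside $\ell=0$. It has none along $\ell=0$ either, since $\nu$ is an isomorphism at the generic points of this divisor. As $\tilde Y$ is not of general type, $G=0$.

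It follows that $h^0(\tilde Y,K_{\tilde Y}(n))$ is at most the sum of $n+1$ values of the Hilbert function of $Y\cap\{\ell=0\}$, taken in degrees at most $2d$. The homogeneous coordinate ring of this complete intersection is free of rank $ed$ over a polynomial ring in $n-2$ variables. So each of these values is at most $ed\binom{2d+n-3}{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Taking $\varepsilon$ small, we may assume that $d$ is large. Fix $0<\varepsilon_1<\min(\delta,1/(2n+1))$, with $\delta$ as in Example \ref{ex:DMR}, and put $t=\lfloor\varepsilon_1d\rfloor$. By Theorem \ref{thm:deg} there is a closed set of codimension at least $c_1d^n$, with $c_1=c_1(n)>0$, outside which the image of every maximal rank map lies on a hypersurface of degree $t$. The Zariski closure $Y$ of the image is then a prime divisor of $X_F$, hence a complete intersection of type $(e',d)$ with $e'\leq t$. It is not of general type, by \cite{KO}. For the maps in the statement we have $e'\geq e$.

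Put $h(e')=\binom{d+n}{n}-\binom{d-e'+n}{n}$. Containing $Y$ imposes $h(e')-1$ conditions on $F$. By Lemma \ref{lem:ngt}, the $F$ vanishing on some such $Y$ form a constructible set of codimension at least $h(e')-ce'd^{n-2}$, with $c=c(n)$. For large $d$ this quantity increases with $e'\leq t$. If $\varepsilon$ is small and $e\leq\varepsilon d$, we also have $h(e)\leq c_1d^n$. This proves the lower bound.

For the upper bound when $e=1$, consider the form
\begin{equation}\label{eq:example}
y_0^{d-1}y_{n-1}+y_{n-1}^{d-1}y_n+y_n^d+y_1^d+\dots+y_{n-2}^d\in U_d .
\end{equation}
Its zero set in $\{y_n=0,\ y_0=1\}$ is a graph over $\C^{n-2}$. The same holds for all forms with the same restriction to $y_n=0$, and these have codimension $\binom{d+n-1}{n-1}$.
\end{proof}

\section{The main application: holomorphic maps from $\C^2$ to hypersurfaces in $\bP^4$}\label{S:P4}

From now on $n=4$ and $p=k=2$, so that $M=6$.

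\subsection{Existence of global 2-jet differentials}
We work with invariant $2$-jet differentials, as in \cite{PR}. In place of Morse inequalities we use the Riemann--Roch formula and a vanishing theorem for $H^2$.

\begin{theorem}\label{thm:exist}
For every $d\geq30$ there is a system of order $2$ and slope $\rho>d/6-2$ in degree $d$.
\end{theorem}

\begin{proof}
Let $X\subset\bP^4$ be smooth of degree $d$, and put $s=d-5$. Let $\pi:X_1=G(2,T_X)\to X$ be the Grassmannian bundle, with tautological sequence $0\to\cS\to\pi^*T_X\to N\to0$. The regular $2$-jets modulo reparametrization form an affine bundle over $X_1$, modeled on $S^2\cS^*\otimes N$. The affine functions on its fibers form an extension
$$
0\to\cO_{X_1}\to\cV\to S^2\cS\otimes N^*\to0.
$$
For $l\geq1$ set
$$
\mathcal W_l=S^l\cV\otimes(\det\cS^*)^{3l},\qquad \cE=\pi_*\mathcal W_l .
$$
A regular jet gives a basis of $\cS$, so the elements of $\cE$ are functions on regular jets. They extend to all jets, the others having codimension two. The construction works in families.

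\smallskip
\emph{Multiplicities.} Let $P\neq0$ be an element of the fiber of $\cE$ at $o\in X$, and let $i\leq l$ be its degree along the fibers of the affine bundle. Its top degree part is a non-zero section, on $\pi^{-1}(o)\simeq\bP^2$, of
$$
S^i(S^2\cS\otimes N^*)\otimes(\det\cS^*)^{3l}\subset S^i(S^2T_{X,o})\otimes\cO_{\bP^2}(3l-i).
$$
So some derivative of order $i$ of $P$ vanishes to order at most $3l-i$ at any given regular jet. Thus Definition \ref{def:system}(a) holds with $m=3l$.

\smallskip
\emph{Vanishing.} Let $0<\theta<s-4$ be rational. We claim that $H^q(X_1,\mathcal W_l(-\theta l))=0$ for $q\geq2$ and $l$ large and divisible, the twist being pulled back from $\bP^4$. Write $\Gamma^\lambda$ for the Schur functors. Recall that $S^i(S^2\cS)$ is the sum of the $\Gamma^{(2a,2b)}\cS$ with $a\geq b\geq0$ and $a+b=i$. By Bott's theorem, the graded pieces of $\mathcal W_l$ have no higher direct images, and their direct images are sums of bundles $\Gamma^\lambda\Omega_X$ with
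$$
\lambda=(3l-2b,\ 3l-2a,\ a+b),\qquad a\geq b\geq0,\quad a+b\leq l .
$$
In particular $\lambda_2\geq l$ and $\lambda_1-\lambda_2\leq2l$. The bundle $\Gamma^\lambda\Omega_X(-\theta l)$ is a direct summand of
$$
S^{\lambda_1-\lambda_2}\Omega_X\otimes S^{j}T_X\otimes\cO_X(\lambda_2s-\theta l),\qquad j=\lambda_2-\lambda_3 .
$$
Use the resolution
$$
0\to S^jT_X\to S^jT_{\bP^4}|_X\to S^{j-1}T_{\bP^4}|_X\otimes\cO_X(d)\to0.
$$
The bundles $\Omega_X(2)$ and $T_{\bP^4}|_X$ are globally generated, and
$$
\lambda_2s-\theta l-2(\lambda_1-\lambda_2)\geq(s-\theta-4)\,l
$$
tends to infinity. By Kawamata--Viehweg vanishing on the fiber product of the two projective bundles, the two bundles obtained from the resolution have no higher cohomology once $l$ is large in terms of $d$ and $\theta$. This proves the claim.

\smallskip
\emph{Euler characteristic.} Let $h$ be the hyperplane class and $w=c_1(N^*)$, so that $c_1(\cS^*)=sh-w$. The Chern roots of $\cV\otimes(\det\cS^*)^3(-\theta)$ are $\alpha,\beta,\beta+\gamma,\beta-\gamma$, where
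\begin{gather*}
\alpha=(3s-\theta)h-3w,\qquad \beta=(2s-\theta)h-w,\\
\gamma^2=(10-2d^2-s^2)h^2+2shw-3w^2 .
\end{gather*}
Here $\gamma$ is the difference of the Chern roots of $\cS$, and we have used $2\,\mathrm{ch}_2(T_X)=(5-d^2)h^2$. The coefficient of $l^8/8!$ in $\chi(\mathcal W_l(-\theta l))$ is the complete symmetric function of degree $5$ of the four roots, namely
\begin{gather*}
\alpha^5+3\alpha^4\beta+6\alpha^3\beta^2+10\alpha^2\beta^3+15\alpha\beta^4+21\beta^5\\
+\gamma^2(\alpha^3+5\alpha^2\beta+15\alpha\beta^2+35\beta^3)+\gamma^4(\alpha+7\beta).
\end{gather*}
Since $\sum_i\pi_*w^{2+i}=(1+dh)/(1+h)^5$, we have $h^4=0$ and
$$
w^2h^3=d,\quad w^3h^2=sd,\quad w^4h=-(5s+10)d,\quad w^5=(15s+40)d.
$$
With $u=2s-\theta$, the coefficient is therefore $d$ times
\begin{gather*}
1176u^3-728u^2s-1352us^2-59s^3\\
-11400us-22800u-1555s^2-9680s-17520 .
\end{gather*}
For $\theta=(s-7)/2$ this equals
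$$
244s^3-3248s^2-27871s-46899,
$$
which is positive for $s\geq25$. It remains positive for a slightly larger rational $\theta$. For such a $\theta$ and $l$ large and divisible we get $h^0(X,\cE(-\theta l))\geq\chi(\mathcal W_l(-\theta l))>0$. The slope is $\theta/3>d/6-2$.
\end{proof}

For $n=4$ this theorem can replace Example \ref{ex:DMR} in the proof of Theorem \ref{thm:gen}. It also makes Theorem \ref{thm:deg} explicit.

\begin{cor}\label{cor:explicit}
Let $d\geq210$, and let $t$ be an integer with $1\leq t\leq d/10$. For $F$ outside a Zariski closed subset of $U_d$ of codimension at least $\frac1{30}\binom{t+4}{4}$, the image of every maximal rank holomorphic map $\C^2\to X_F$ lies on a hypersurface of degree $t$.
\end{cor}

\subsection{Vector fields on the full family}
When all deformations of $F$ are allowed, degree $3$ is enough, provided that we filter the tangent bundle.

\begin{lemma}\label{lem:three}
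Let $d\geq11$, let $f:\C^2\to X_F$ have maximal rank, and put $T=T_{V_d}$. Let $T'\subset T$ be the subbundle of pairs $(w,0)$ such that $w$ vanishes to order at least $3$ at $x(0)$. Then both $T'$ and $T/T'$ are generically spanned by sections of degree at most $3$.
\end{lemma}

\begin{proof}
Write $o=x(0)$, and let $\ell,\ell',\ell''$ range over the linear forms $o_iy_j-o_jy_i$. The fields $(\ell\ell'\ell''G,0)$ with $G\in V_{d-3}$ have degree $3$ and span $T'$.

Let $e_0,\dots,e_4$ be the standard basis of the $A$-module $A^5$. By Euler's formula and $\fm^3=0$, the pairs
$$
(-y_jF_i,\ x_je_i),\qquad
\Big(-\frac{\ell\ell'}{d-1}\sum_jo_j\frac{\partial F_i}{\partial y_j},\ \ell(x)\ell'(x)e_i\Big)
$$
are fields, of degrees $0$ and $3$. At a regular jet the $x_j$ span $A/\fm^2$ and the $\ell(x)\ell'(x)$ span $\fm^2$. So the second components of these fields span $A^5$.

It remains to span, modulo $T'$, the pairs $(w,0)$ with $w(x)=0$. The Hessian $H$ of $w$ at $o$ identifies $V_d$, modulo the forms vanishing to order $3$ at $o$, with the space of symmetric bilinear forms on $\C^5$. Moreover
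$$
w(x)=\frac{H(o,o)}{d(d-1)}+\frac{H(o,x-o)}{d-1}+\frac{H(x-o,x-o)}2 .
$$
So $w(x)=0$ is a system of six linear equations in $H$, with coefficients of degree $2$ in $x$. By Cramer's rule its solutions are generically spanned by solutions $H$ of degree at most $12$. These are regular sections of $T/T'$ of degree at most $12-(d-2)\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
By Theorem \ref{thm:exist} there is a system of slope $\rho>3$. Let $F$ lie in the open stratum of Proposition \ref{prop:form}, and suppose that $f:\C^2\to X_F$ has maximal rank. Let $Q$ be the form given by that proposition for $B=V_d$. Take $a\leq\mu$ maximal such that the contraction of $Q$ with some sections $\theta_1,\dots,\theta_a$ of $T'$ of degree $3$ is non-zero. By maximality, this contraction is a section of $S^{\mu-a}(T/T')^*$. By Lemma \ref{lem:three}, it is non-zero on suitable sections of degree at most $3$. We obtain a non-zero regular function on $Z_f$ of degree at most $3\mu-\tau'<0$, contrary to Lemma \ref{lem:van}.
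\end{proof}

\subsection{Normal surfaces which are not of general type}
Theorem \ref{thm:gen} reduces Theorem \ref{thm:main}(ii) to hyperplane sections. These have isolated singularities, because the Gauss map of a smooth hypersurface is finite, and so they are normal. The monoids of degree $d$ form a family of dimension $(d+1)^2+2$. We show that all other families are much smaller.

\begin{proposition}\label{prop:monoid}
For large $d$, the normal surfaces of degree $d$ in $\bP^3$ which are neither of general type nor monoids form a constructible set of dimension less than $\frac45d^2$.
\end{proposition}

Let $S\subset\bP^3$ be a normal surface of degree $d$, let $\tilde S$ be its minimal resolution, and let $C\subset\tilde S$ be a smooth plane section. Then
$$
C^2=d,\qquad K_{\tilde S}\cdot C=d(d-4),\qquad g(C)=\binom{d-1}{2},
$$
and $H^0(\tilde S,\cO(C))$ is the space of linear forms on $\bP^3$. We first give a criterion for $S$ to be a monoid. Its proof uses Bogomolov's instability theorem to extend pencils from a curve to a surface, a technique due to Reider and Lazarsfeld (see \cite{La}, and compare \cite{Se}).

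\begin{lemma}\label{lem:reider}
Let $d$ be large, and assume that the irregularity of $\tilde S$ satisfies $q(\tilde S)<g(C)$. Suppose that a birational morphism from $\tilde S$ to a smooth surface $S_1$ maps $C$ isomorphically onto a curve $C_1$ with $C_1^2\geq0.54\,d^2$. Then $S$ is a monoid.
\end{lemma}

\begin{proof}
Identify $C_1$ with $C$. Let $W\subset H^0(C,\cO_C(1))$ be a base point free pencil. The kernel $\mathcal F$ of $W\otimes\cO_{S_1}\to\cO_C(1)$ is a rank two bundle with $c_1=-C_1$ and $c_2=d$. Since $C_1^2>4d$, Bogomolov's theorem gives a saturated subsheaf $\cO(-D)\subset\mathcal F$ with
$$
2D\cdot C_1\leq C_1^2,\qquad D\cdot C_1-D^2\leq d .
$$
As $C_1$ is nef, $H^0(S_1,\cO(D-C_1))=0$. The inclusion $\cO(-D)\subset W\otimes\cO_{S_1}$ is given by two sections of $\cO(D)$, whose restrictions to $C_1$ are thus not both zero. Because $\cO(-D)\subset\mathcal F$ and $W$ has no base point, these restrictions span $\sigma W$, where $\sigma$ is a non-zero section of $\cO_C(D)\otimes\cO_C(-1)$. Let $E$ be the divisor of $\sigma$. Its degree is $D\cdot C_1-d$.

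The Hodge index theorem gives $D^2\leq(D\cdot C_1)^2/C_1^2\leq D\cdot C_1/2$, hence $D\cdot C_1\leq2d$. Feeding this back, we obtain in turn
$$
D^2\leq7,\qquad D\cdot C_1\leq d+7,\qquad D^2\leq1,\qquad D\cdot C_1\leq d+1 .
$$
So $\deg E\leq1$.

For uncountably many $W$ the divisors $D$ are algebraically equivalent. The restriction $\Pic^0(S_1)\to\Pic^0(C)$ has finite kernel, since $C_1$ is nef and big. Its image is a proper abelian subvariety, so each translate of it meets the Abel--Jacobi image of $C$ in a finite set. Hence $E$ and $\cO(D)$ take only finitely many values for these $W$, and two distinct pencils give the same ones. It follows that a three-dimensional space of sections of $\cO(D)$ restricts to $\sigma H^0(C,\cO_C(1))$. It defines a rational map $\psi:S_1\dashrightarrow\bP^2$ which extends the plane embedding of $C$.

The map $\psi$ is dominant, since otherwise $S_1$ would dominate $C$ and $q(\tilde S)\geq g(C)$. The moving part of the linear system has degree at most $d+1$ on $C_1$, hence self-intersection at most $1$. Therefore $\psi$ is a birational morphism. Let $L$ be the pull-back of a line to $\tilde S$. The bundle $\cO(C-L)$ is trivial on $C$, and $H^1(\tilde S,\cO(-L))=0$, so $C-L$ is effective. Thus $\psi$ is given on $S$ by three linear forms. In other words, the projection of $S$ from some point of $\bP^3$ is birational, and this point has multiplicity $d-1$ on $S$.
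\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monoid}]
Suppose that the set contains an irreducible locally closed subset $\Sigma$ with $\dim\Sigma\geq\frac45d^2$. Choose a pair, formed by $S\in\Sigma$ and a plane, which is generic over a countable field of definition of $\Sigma$. Let $C$ be the plane section. Let $\Bbbk\subset\C$ be the algebraic closure of the field obtained by adjoining the equations of the plane and of $C$.

We say that an object \emph{depends on at most $r$ parameters} if it has a model over a field of transcendence degree at most $r$ over $\Bbbk$. A smooth projective variety $Y$ depends on at most $h^1(T_Y)$ parameters. Every curve dominated by $C$ has a model over $\Bbbk$, since there are only countably many such curves up to isomorphism. The pair $(\tilde S,C)$ determines $S$ up to a projective transformation. So, for large $d$, it needs at least
\begin{equation}\label{eq:lower}
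\tfrac45d^2-\tbinom{d+2}{2}-15\geq0.29\,d^2
\end{equation}
parameters. We will show that this forces $S$ to be a monoid.

Let $j\geq6$ be an integer, to be fixed in Step 4, and take $d$ large in terms of $j$. The constants implied by $O(\cdot)$ are absolute.

\smallskip
\emph{Step 1: $S$ contains only finitely many irreducible curves of degree at most $j^2$.} Otherwise such curves sweep out $S$ in a one-parameter family. By the Hodge index theorem, their strict transforms on $\tilde S$ have self-intersection at most $j^4/d<1$. So they are the general fibers of a morphism $\tilde S\to\Gamma$ onto a smooth curve. This curve is dominated by $C$, hence defined over $\Bbbk$.

The Chow forms of the fibers define a morphism $\Gamma\to\bP^N$, where $N$ is bounded in terms of $j$, and this morphism determines $S$. Its degree is the number of fibers meeting a general line, which is at most $d$. So it is determined by $N+1$ effective divisors of degree at most $d$ on $\Gamma$ and $N$ scalars. This contradicts \eqref{eq:lower}.

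\smallskip
\emph{Step 2: a contraction of $\tilde S$.} Starting from $\tilde S$, contract $(-1)$-curves whose intersection number with the image of $C$ is less than $j$, for as long as possible. We obtain a smooth surface $S'$ and a morphism $\phi:C\to S'$, birational onto a nef curve $C'$.

The divisor $K_{S'}+C'/j$ is nef. Otherwise, by the cone theorem, $S'$ would be a plane or a ruled surface covered by rational curves $R$ with $C'\cdot R<3j$, contrary to Step 1. Continuing the contractions with $2j$ in place of $j$, we see in the same way that $K_{S'}+C'/2j$ is the sum of a nef and an effective $\mathbb Q$-divisor. In particular $K_{S'}\cdot C'\geq-C'^2/2j$.

Let $m_i<j$ be the multiplicities of the curve at the successive centers of $\tilde S\to S'$. Then $\sum m_i=d(d-4)-K_{S'}\cdot C'$. So $K_{S'}\cdot C'\leq d^2$ and
$$
C'^2=d+\sum m_i^2\leq jd^2+C'^2/2 .
$$
Together with $(K_{S'}+C'/j)^2\geq0$, this gives
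\begin{equation}\label{eq:S'}
C'^2\leq2jd^2,\qquad K_{S'}^2\geq-4d^2/j .
\end{equation}

\smallskip
\emph{Step 3: $S'$ depends on $O(d^2/j)$ parameters, and $q(S')<g(C)$.} Let $S_0$ be a minimal model dominated by $S'$, and $C_0$ the image of $C$. As $S_0$ is not of general type, $K_{S_0}^2\leq9$. By \eqref{eq:S'}, $S'$ is obtained from $S_0$ by $O(d^2/j)$ blow-ups, each adding at most two parameters. So it suffices to treat $S_0$, for which we use the Enriques classification \cite{BHPV}.

If $S_0$ is rational or of Kodaira dimension zero, it depends on at most $20$ parameters and $q\leq2$. Otherwise there is a fibration $\varpi:S_0\to\Gamma$ with general fiber $\Phi$ of genus $0$ or $1$. By Step 1, $a=\Phi\cdot C_0>j^2$. The Hurwitz formula for $C\to\Gamma$ gives $2g(\Gamma)-2\leq d^2/j^2$, so $q\leq g(\Gamma)+1<g(C)$.

If $S_0$ is ruled over $\Gamma$, then by Riemann--Roch it is the projectivization of an extension of a line bundle of degree at most $2g(\Gamma)$ by $\cO_\Gamma$. So it depends on at most $4g(\Gamma)$ parameters.

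Suppose that $S_0$ is properly elliptic, with multiple fibers of multiplicities $n_i$. The canonical bundle formula gives
$$
2g(\Gamma)-2+\chi(\cO_{S_0})+\sum\Big(1-\frac1{n_i}\Big)=\frac{K_{S_0}\cdot C_0}{a}\leq\frac{d^2}{j^2}.
$$
Since $c_2(S_0)=12\chi(\cO_{S_0})$, both $\chi(\cO_{S_0})$ and the number of singular or multiple fibers are $O(d^2/j^2)$. Now
$$
h^1(T_{S_0})\leq10\chi(\cO_{S_0})+2+h^0(\Omega_{S_0}\otimes K_{S_0}).
$$
The saturation of $\varpi^*K_\Gamma$ in $\Omega_{S_0}$ is $\varpi^*K_\Gamma+D_0$, where $D_0$ is the sum of the differences between each fiber and its reduction. So the last term is at most $h^0(L_1)+h^0(L_2)$, with
$$
L_1=K_{S_0}+\varpi^*K_\Gamma+D_0,\qquad L_2=2K_{S_0}-\varpi^*K_\Gamma-D_0 .
$$
As $L_i\cdot\Phi=0$, the moving part of $|L_i|$ consists of at least $h^0(L_i)-1$ fibers. Hence $h^0(L_i)\leq1+|L_i\cdot C_0|/a=O(d^2/j^2)$. This completes Step 3.

\smallskip
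\emph{Step 4: $(S',\phi)$ depends on $O(d^2/j)$ parameters.} We use the bend-and-break lemma of Miyaoka and Mori \cite[Proposition 3.5]{De}. It says that if $\phi$ deforms non-trivially while its values on a set $P\subset C$ of $r\geq1$ points are kept fixed, then for every ample $H$ there is a rational curve $R$ meeting $\phi(P)$ with $H\cdot R\leq2H\cdot C'/r$.

Take $r=\lfloor4d^2/j\rfloor+1$. By Step 1 there are only finitely many rational curves $R\subset S'$ with $C'\cdot R\leq j^2$, and $C'$ is not among them. Choose $P$ so that $\phi(P)$ avoids them. If $\dim_\phi\Mor(C,S')>2r$, the lemma applies. For an ample $\mathbb Q$-divisor $H=C'+\epsilon H_0$, with $H_0$ ample and $\epsilon$ small, it gives $C'\cdot R\leq j^2$ by \eqref{eq:S'}, which is a contradiction. So $\dim_\phi\Mor(C,S')\leq2r$, and the assertion follows from Step 3.

We now fix $j$ so large that $(S',\phi)$ depends on at most $0.02\,d^2$ parameters.

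\smallskip
\emph{Step 5: conclusion.} Let $S_1\to S'$ be obtained by successively blowing up the singular points of $C'$, until its strict transform $C_1\simeq C$ is smooth. The pair $(S_1,C_1)$ is determined by $(S',\phi)$. Since $C$ is smooth, $\tilde S$ dominates $S_1$. All the centers of $\tilde S\to S_1$ lie on the strict transforms of $C_1$. Otherwise $\tilde S$ would contain a $(-1)$-curve disjoint from $C$, and would not be the minimal resolution of $S$.

These centers form an effective divisor $\Xi$ on $C$, which together with $(S_1,C_1)$ determines $(\tilde S,C)$. It belongs to the linear system of $\cO_{C_1}(C_1)\otimes\cO_C(-1)$, which is already determined by $(S',\phi)$. By \eqref{eq:lower} and Step 4,
$$
\dim|\Xi|\geq0.27\,d^2 .
$$
Clifford's theorem and Riemann--Roch now give
$$
C_1^2\geq\deg\Xi\geq\min\{2\dim|\Xi|,\ \dim|\Xi|+g(C)\}\geq0.54\,d^2 .
$$
By Lemma \ref{lem:reider}, $S$ is a monoid. This contradicts the choice of $\Sigma$.
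\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
We first describe $\cM_d$. The pairs $(H,o)$, formed by a hyperplane of $\bP^4$ and a point on it, form an irreducible variety of dimension $7$. Asking that $F|_H$ have multiplicity at least $d-1$ at $o$ imposes $\binom{d+1}{3}$ independent linear conditions on $F$. Among these triples $(F,H,o)$, those with $F\in U_d$ and multiplicity exactly $d-1$ form an open subset. It is non-empty, by \eqref{eq:example}.

A given $F\in U_d$ occurs in only finitely many triples. Indeed, $H$ is the tangent hyperplane at $o$, and the differential of the Gauss map vanishes at $o$. This cannot happen along a curve, the Gauss map being finite. Hence $\cM_d$ is irreducible of codimension $\binom{d+1}{3}-7$.

A monoid $S$ is rational, so there is a birational map $\C^2\dashrightarrow S$. It is regular outside a finite set, which in suitable linear coordinates lies on the graph $z_2=q(z_1)$ of a polynomial. Composing with $(z_1,z_2)\mapsto(z_1,q(z_1)+e^{z_2})$, we get a maximal rank holomorphic map $\C^2\to S$. Thus $\cM_d\subset\cN_d$.

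Finally, let $F\in\cN_d\setminus\cM_d$, and let $f:\C^2\to X_F$ have maximal rank. If the image of $f$ lies in no hyperplane, Theorem \ref{thm:gen} with $e=2$ places $F$ in a closed set of codimension at least $d^3/3-O(d^2)$. Otherwise $f$ dominates a hyperplane section of $X_F$. This is a normal surface which is not a monoid, and by \cite{KO} it is not of general type. By Proposition \ref{prop:monoid}, such surfaces form a family of dimension less than $\frac45d^2+4$ in $\bP^4$, and each of them imposes $\binom{d+3}{3}-1$ conditions on $F$. So $F$ lies in a constructible set of codimension at least
$$
\binom{d+3}{3}-\frac45d^2-5=\binom{d+1}{3}+\frac{d^2}{5}+2d-4 .
$$
For large $d$, the closure $\cR_d$ of the union of these two sets has the required codimension. \qed

\end{document}
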